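\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bt}{{\boldsymbol{\tau}}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\QL}{Q_{\mathrm{LOCC}}}
\newcommand{\QS}{Q_{\mathrm{SEP}}}
\newcommand{\QP}{Q_{\mathrm{PPT}}}

\title{THE AMPLITUDE DAMPING CHANNEL\\ UNDER SEPARABLE AND PPT ASSISTANCE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum capacity of the qubit amplitude damping channel is determined when the terminals are assisted by separable operations or by PPT operations. In both cases it equals the Shannon capacity of the classical Z-channel, and the strong converse holds against adaptive protocols. The result extends, with a general binary channel in place of the Z-channel, to every qubit channel with two Kraus operators, and to every Pauli channel with three that does not break entanglement. For these Pauli channels, local operations and classical communication come within $o(\delta)$ of the same value as the error probability $\delta$ tends to zero.
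\end{abstract}

\section{Introduction}

We study qubit channels that are built from a classical binary channel $W$ with crossover probabilities $W(1|0)=a$ and $W(0|1)=b$, where $a+b\le 1$. Let
\begin{equation}\label{eq:kraus}
 N_z=\sum_{x\in\{0,1\}}\sqrt{W(x\oplus z|x)}\;\ket{x\oplus z}\bra{x},\qquad z\in\{0,1\},
\end{equation}
and let $Z$ be the Pauli phase flip. For $c\in[0,1]$ the channel is
\begin{equation}\label{eq:channel}
 \N_{a,b,c}(\rho)=N_0\rho N_0^\dagger+\frac{1+c}{2}\,N_1\rho N_1^\dagger+\frac{1-c}{2}\,N_1Z\rho ZN_1^\dagger .
\end{equation}
Here $a$ is the probability of excitation, $b$ is the probability of decay, and $c$ is the coherence that survives a jump. The family contains three familiar classes.
\begin{itemize}
\item The case $a=0$ is the \emph{amplitude damping channel}. It models the relaxation of a two-level system, and optical loss acting on at most one photon. Its $W$ is the Z-channel.
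\item The case $c=1$ gives, up to unitaries at the input and output, \emph{every qubit channel with at most two Kraus operators}. This is the normal form of \cite{rsw,wolf}; diagonal unitaries remove its signs, and a bit flip at the output enforces $a+b\le1$.
\item The case $a=b=\delta$ gives the Pauli channels with $p_X+p_Y=\delta\le\frac12$, $p_X\ge p_Y$ and $p_Z=0$. Up to unitaries, these include every Pauli channel with at most three Kraus operators that does not break entanglement. For $c=0$ we get the \emph{two-Pauli channel}.
\end{itemize}

The sender Alice and the receiver Bob are assisted by one of three classes of bipartite channels \cite{rains99,rains01}. The class LOCC consists of local operations with two-way classical communication. The class SEP consists of the \emph{separable operations}, which are trace preserving and have product Kraus operators $A\otimes B$. The class PPT consists of the channels that remain completely positive when conjugated by Bob's partial transpose. Each class is contained in the next.

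In an $n$-use \emph{protocol}, Alice and Bob start in a product state. They apply an operation of the given class to all their (finite-dimensional) systems before the first channel use, between uses, and after the last use. If $\omega$ is their final state, the \emph{fidelity} of the protocol is
\[
 F=\bra{\Phi_K}\omega\ket{\Phi_K},\qquad \ket{\Phi_K}=K^{-1/2}\sum_{j=1}^K\ket{j}\ket{j}.
\]
The capacities $\QL\le\QS\le\QP$ are the suprema of the rates $\frac1n\log K$ that can be attained with $F\to1$. By teleportation they are also the capacities for sending qubits. Logarithms are to base two, and $h$ is the binary entropy function.

None of the three capacities has been known for amplitude damping. To our knowledge, the best lower bounds on all of them come from LOCC protocols: the reverse coherent information \cite{rci} and the improvements of Abdelhadi et al.\ \cite{abdelhadi}. A series of upper bounds on $\QP$ was developed in \cite{bertawilde,fangfawzi,fst}. Recently Pirandola \cite{pirandolaAD} proved, as a weak converse, that $\QL$ and the secret-key capacity are at most the capacity of the Z-channel, and left open whether any protocol achieves this bound. Upper bounds for other phase-covariant qubit channels are given in \cite{pirandolaPC}. Barber and Pirandola found $\QP$ for thermal bosonic channels, using maps that are not separable \cite{bpGauss}. They also showed that PPT operations attain Rains's bound on an entangled Bell-diagonal state exactly when its rank is at most three, with a corresponding statement for unital channels \cite{bpBell}. The value of $\QP$ for $a=b$ is therefore theirs.

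In this paper we find $\QS$ and $\QP$ for all the channels \eqref{eq:channel}. In particular, the bound of \cite{pirandolaAD} is achieved by a separable operation. We do not determine $\QL$ for amplitude damping, which remains open. For $a=b$ we determine $\QL$ at low noise, up to and including the term linear in the error probability.

The separable operation is a weighted sum of projections onto constant-weight codes. The LOCC protocol combines parity checks with local measurements, as in \cite{vv,hostens}, but it makes the checks noisy on purpose. The upper bound rests on the dual expression for Shannon capacity: each distribution on the output of $W$ yields an entanglement-breaking channel with which $\N_{a,b,c}$ can be compared.

Section~\ref{sec:results} contains the statements. The protocols are constructed in Section~\ref{sec:lower}, and the converse is proved in Section~\ref{sec:upper}.

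\section{Results}\label{sec:results}

Write $C(W)=\max_{P_X}I(X;Y)$ for the Shannon capacity of $W$. It is zero if $a+b=1$, and otherwise
\[
 C(W)=\log\bigl(1+2^{-\kappa}\bigr)+a\kappa-h(a),\qquad \kappa=\frac{h(b)-h(a)}{1-a-b}.
\]

\begin{proposition}[Separable and PPT Assistance]\label{pro:main}
For all $a,b\ge0$ with $a+b\le1$, and all $c\in[0,1]$,
\[
 \QS(\N_{a,b,c})=\QP(\N_{a,b,c})=C(W).
\]
At every rate above $C(W)$, the fidelity of PPT-assisted protocols decays exponentially in $n$. In particular, for amplitude damping with decay probability $0<b<1$,
\begin{equation}\label{eq:AD}
 \QS=\QP=\log\Bigl(1+(1-b)\,b^{\,b/(1-b)}\Bigr).
\end{equation}
\end{proposition}

For example, at $b=\frac12$ the value of \eqref{eq:AD} is $\log\frac54\approx0.322$, whereas the reverse coherent information is about $0.272$.

To organize the proof, recall the duality formula \cite{ck}
\begin{equation}\label{eq:duality}
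 C(W)=\inf_R\,\max_x D\bigl(W(\cdot|x)\,\|\,R\bigr),
\end{equation}
where $R$ ranges over the strictly positive distributions on $\{0,1\}$. For $\alpha>1$ define
\[
 C_\alpha(R)=\max_x\frac{1}{\alpha-1}\log\sum_y W(y|x)^\alpha R(y)^{1-\alpha}.
\]
As $\alpha\downarrow1$, this tends to $\max_xD(W(\cdot|x)\|R)$. Hence every rate above $C(W)$ exceeds $C_\alpha(R)$ for some $R$ and some $\alpha>1$. Since $\QS\le\QP$, Proposition~\ref{pro:main} follows from two bounds:
\begin{align}
 \QS(\N_{a,b,c})&\ge I(X;Y) &&\text{for every input distribution }P_X,\label{eq:lower}\\
 F&\le 2^{-\frac{\alpha-1}{\alpha}\left(\log K-nC_\alpha(R)\right)} &&\text{for every PPT-assisted protocol, every $R$, and every }\alpha>1.\label{eq:upper}
\end{align}
The second has the form of Arimoto's strong converse for classical codes over $W$ \cite{arimoto}. Bound \eqref{eq:lower} is established in Section~\ref{sub:sep}, and Bound \eqref{eq:upper} in Section~\ref{sec:upper}.

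\begin{remark}
An upper bound on $\QL$ that remains valid under separable assistance cannot be smaller than $C(W)$. This applies to bounds based on the relative entropy of entanglement or on Rains's quantities, however they are regularized.
\end{remark}

\begin{remark}
The proof of \eqref{eq:upper} also covers secret keys. A private state with $K$ key values has a privacy test: a projector that the private state passes with certainty, and that any separable state passes with probability at most $1/K$ \cite{wtb}. Tensor powers of a privacy test are privacy tests. Under separable assistance the comparison state in Section~\ref{sub:adaptive} is separable, so the test can replace the projector onto $\Phi_K$ there. Thus $C(W)$ is a strong converse rate for generating private states by LOCC. For amplitude damping this strengthens the weak converse of \cite{pirandolaAD}.
\end{remark}

Our second result concerns LOCC. For $a=b=\delta$ we have $C(W)=1-h(\delta)$. On the two-Pauli channel, hashing \cite{bdsw} achieves $1-h(\delta)-\delta$, and the two-pair protocol of Vollbrecht and Verstraete \cite{vv} recovers half of the missing $\delta$ to first order. In fact all of it can be recovered.

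\begin{proposition}[LOCC at Low Noise]\label{pro:locc}
For every $c\in[0,1]$,
\[
 \lim_{\delta\downarrow0}\frac{1-h(\delta)-\QL(\N_{\delta,\delta,c})}{\delta}=0 .
\]
\end{proposition}

The numerator is nonnegative by Proposition~\ref{pro:main}. The matching protocol is given in Section~\ref{sub:locc}.

\section{The Lower Bounds}\label{sec:lower}

In both protocols Alice sends halves of independent copies of a pure state, and all processing takes place after the last channel use.

\subsection{Separable Operations}\label{sub:sep}

We prove \eqref{eq:lower}. We may assume that $\eta=1-a-b>0$ and that $P_X$ is strictly positive, since otherwise $I(X;Y)=0$. Let $P_{XY}(x,y)=P_X(x)W(y|x)$. Its marginal $P_Y$ is strictly positive, and $I(X;Y)>0$.

Alice sends the second half of $\sum_x\sqrt{P_X(x)}\ket{x}\ket{x}$. By \eqref{eq:channel}, the resulting state $\rho$ satisfies
\begin{equation}\label{eq:state}
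 \bra{x,y}\rho\ket{x,y}=P_{XY}(x,y),\qquad
 \bra{x,x}\rho\ket{x',x'}=\sqrt{P_{XY}(x,x)\,P_{XY}(x',x')}.
\end{equation}
No other property of $\rho$ will be used.

With $s(0)=b$ and $s(1)=a$ we have $W(y|x)=\eta\ind{x=y}+s(y)$. So $W$ is an erasure channel of erasure probability $1-\eta$ whose erasures are overwritten at random. This has two consequences. By data processing,
\begin{equation}\label{eq:erasure}
 I(X;Y)\le\eta H(X).
\end{equation}
And since $P_Y(y)=\eta P_X(y)+s(y)$,
\begin{equation}\label{eq:identity}
 P_{XY}(x,y)-\eta P_X(x)\ind{x=y}+\eta P_X(x)P_X(y)=P_X(x)P_Y(y).
\end{equation}
Each Kraus operator below guesses the set of unerased positions and projects onto a code there. Identity \eqref{eq:identity} will show that these operators can be given enough weight to succeed almost always, while still forming a channel.

\paragraph{The operators.}
Let $\mathcal T$ be the set of joint types $\tau$ of length $n$ with $|\tau(x,y)-P_{XY}(x,y)|\le n^{-1/3}$ for all $x,y$. Let $T_\tau$ denote the type class of $\tau$. Throughout this subsection, $o(1)$ terms vanish as $n\to\infty$, uniformly over $\mathcal T$. Fix $0<\epsilon<I(X;Y)$ and set
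\[
 K=\bigl\lceil2^{n(I(X;Y)-\epsilon)}\bigr\rceil,\qquad
 u_x=\bigl\lfloor n\bigl(\eta P_X(x)-n^{-1/3}\bigr)\bigr\rfloor,\qquad u=u_0+u_1 .
\]
Since $\binom{u}{u_1}=2^{n(\eta H(X)+o(1))}$, Inequality \eqref{eq:erasure} gives $2\le K\le\binom{u}{u_1}$ for large $n$. For $\tau\in\mathcal T$ put
\[
 n_{xy}=n\tau(x,y)-u_x\ind{x=y}.
\]
These integers sum to $n-u$. They are nonnegative because $P_{XY}(x,x)\ge\eta P_X(x)$.

A \emph{branch} $\beta$ of type $\tau$ consists of
\begin{itemize}
\item a set $U\subseteq\{1,\dots,n\}$ of size $u$;
\item a set of $K$ distinct binary words on $U$, each of weight $u_1$, which we list in lexicographic order;
\item a pair $(\bx',\by')$ of binary words on the complement of $U$, in which each symbol pair $(x,y)$ occurs $n_{xy}$ times.
\end{itemize}
Let $\bx_j\in\{0,1\}^n$ equal the $j$th word on $U$ and equal $\bx'$ elsewhere. Define $\by_j$ in the same way from $\by'$. Then $(\bx_j,\by_j)\in T_\tau$ for every $j$. Let $\mathcal B_\tau$ be the set of branches of type $\tau$. With each $\beta\in\mathcal B_\tau$ we associate the product operator $\sqrt{w_\tau}\,A_\beta\otimes B_\beta$, where
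\begin{equation}\label{eq:ops}
 A_\beta=\sum_{j=1}^K\ket{j}\bra{\bx_j},\qquad
 B_\beta=\sum_{j=1}^K\ket{j}\bra{\by_j},\qquad
 w_\tau=\Bigl(1-\frac1n\Bigr)\frac{|T_\tau|}{K\,|\mathcal B_\tau|}.
\end{equation}

\paragraph{Completion to a channel.}
The operator
\[
 E=\sum_{\tau\in\mathcal T}w_\tau\sum_{\beta\in\mathcal B_\tau}A_\beta^\dagger A_\beta\otimes B_\beta^\dagger B_\beta
\]
is diagonal in the computational basis, with entries
\[
 E(\bx,\by)=\sum_{\tau\in\mathcal T}w_\tau\sum_{\beta\in\mathcal B_\tau}\;\sum_{j,l=1}^K\ind{(\bx_j,\by_l)=(\bx,\by)}.
\]
We claim that $E(\bx,\by)\le1$ for all $(\bx,\by)$ when $n$ is large.

Draw $\beta$ uniformly from $\mathcal B_\tau$. If $j$ is uniform, then the law of $(\bx_j,\by_j)$ is invariant under permutations of the positions, so it is uniform on $T_\tau$. If $(j,l)$ is uniform among the pairs with $j\neq l$, denote the law of $(\bx_j,\by_l)$ by $\mu_\tau$. Separating the terms with $j=l$ from the others gives
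\begin{equation}\label{eq:E}
 E(\bx,\by)=\Bigl(1-\frac1n\Bigr)\sum_{\tau\in\mathcal T}\Bigl(\ind{(\bx,\by)\in T_\tau}+(K-1)\,|T_\tau|\,\mu_\tau(\bx,\by)\Bigr).
\end{equation}
Under $\mu_\tau$, the set $U$ is uniform, the pair $(\bx',\by')$ is uniform given $U$, and the two words on $U$ form a uniform pair of distinct words of weight $u_1$.

To bound $\mu_\tau$, we realize it as a conditioned memoryless source. Label the $n$ positions independently, using the label $(\mathrm{in},x,y)$ with probability $u_xu_y/(nu)$ and the label $(\mathrm{out},x,y)$ with probability $n_{xy}/n$. Let $\mathcal E$ be the event that
\begin{itemize}
\item[(i)] each label $(\mathrm{out},x,y)$ occurs exactly $n_{xy}$ times, so that $u$ positions are ``in'';
\item[(ii)] on these $u$ positions, the $x$-word and the $y$-word both have weight $u_1$;
\item[(iii)] these two words differ.
\end{itemize}
All label sequences in $\mathcal E$ are equally likely. Conditional on $\mathcal E$, the pair $(\bx,\by)$ therefore has law $\mu_\tau$.

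A memoryless source on $d$ letters whose law is itself a type of length $n'\le n$ produces that type with probability at least $(n+1)^{-d}$ \cite{ck}. Hence (i) has probability at least $(n+1)^{-5}$. Given (i), the two words are independent, each with i.i.d.\ letters of mean $u_1/u$, so (ii) has probability at least $(n+1)^{-4}$. Given (i) and (ii), Condition (iii) has probability at least $\frac12$. It follows that
\[
 \mu_\tau(\bx,\by)\le 2(n+1)^9\,\nu^n(\bx,\by),\qquad\text{where}\quad \nu(x,y)=\frac{u_xu_y}{nu}+\frac{n_{xy}}{n}.
\]
By \eqref{eq:identity} and the positivity of $P_X$ and $P_Y$,
\[
 \nu(x,y)=P_X(x)P_Y(y)\,\bigl(1+o(1)\bigr).
\]
On the support of $\mu_\tau$, the types of $\bx$ and $\by$ are the two marginals of $\tau$, which are $P_X+o(1)$ and $P_Y+o(1)$. Thus
\[
 \mu_\tau(\bx,\by)\le2^{-n(H(X)+H(Y)-o(1))}\qquad\text{for all }(\bx,\by).
\]
Since $|T_\tau|\le2^{n(H(X,Y)+o(1))}$, we obtain
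\[
 (K-1)\,|T_\tau|\,\mu_\tau(\bx,\by)\le2^{-n(\epsilon-o(1))}.
\]
There are at most $(n+1)^4$ types, so for large $n$ these terms contribute at most $1/n$ to \eqref{eq:E}. The indicator terms contribute at most $1-1/n$, because type classes are disjoint. This proves the claim.

We may now adjoin the product operators $\sqrt{1-E(\bx,\by)}\;\ket{1}\bra{\bx}\otimes\ket{1}\bra{\by}$, one for each pair $(\bx,\by)$. Together with the operators from \eqref{eq:ops}, they define a trace-preserving separable operation.

\paragraph{The fidelity.}
Let $q_\tau$ be the common value of $P_{XY}^n$ on $T_\tau$, and let $\beta\in\mathcal B_\tau$. Apply the second identity in \eqref{eq:state} at the positions in $U$, and the first identity at the other positions. This gives
\[
 \bra{\bx_j,\by_j}\rho^{\otimes n}\ket{\bx_l,\by_l}=\sqrt{P_{XY}^n(\bx_j,\by_j)\,P_{XY}^n(\bx_l,\by_l)}=q_\tau\qquad\text{for all }j,l.
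\]
Consequently
\[
 \bra{\Phi_K}(A_\beta\otimes B_\beta)\,\rho^{\otimes n}\,(A_\beta\otimes B_\beta)^\dagger\ket{\Phi_K}=Kq_\tau .
\]
The adjoined operators contribute nonnegative terms to the fidelity, so
\[
 F\ge\sum_{\tau\in\mathcal T}w_\tau\,|\mathcal B_\tau|\,Kq_\tau=\Bigl(1-\frac1n\Bigr)\sum_{\tau\in\mathcal T}P_{XY}^n(T_\tau).
\]
By Chebyshev's inequality the right-hand side tends to one. The rate is at least $I(X;Y)-\epsilon$, and $\epsilon$ was arbitrary, so \eqref{eq:lower} holds.

\subsection{LOCC at Low Noise}\label{sub:locc}

We prove the achievability part of Proposition~\ref{pro:locc}. Alice and Bob can forget coherence, as follows. Let $G_\theta=\mathrm{diag}(1,e^{i\theta})$. Then
\begin{equation}\label{eq:rotation}
 G_\theta^\dagger N_0G_\theta=N_0,\qquad G_\theta^\dagger N_1G_\theta=N_1(\cos\theta\,I-i\sin\theta\,Z).
\end{equation}
Applying $G_\theta$ before the channel and $G_\theta^\dagger$ after it, with $\theta$ uniform on $\{0,\pi/2\}$, turns $\N_{\delta,\delta,c}$ into $\N_{\delta,\delta,0}$. So we may take $c=0$.

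Alice sends halves of $n$ copies of $\Phi_2$. Each pair ends up in a Bell state with a bit-flip label $e$ and a phase-flip label $f$, independently of the other pairs. Here $e=1$ with probability $\delta$. The label $f$ is zero if $e=0$, and is uniform if $e=1$. The entropy of the labels is $h(\delta)+\delta$ per pair.

We use two standard LOCC steps \cite{bbpssw,bdsw,vv}.
\begin{itemize}
\item \emph{Measurement.} Measuring both halves of a pair in the computational basis reveals its label $e$ and destroys the pair.
\item \emph{Breeding.} Consider many independent copies of a block of pairs with random labels, and let $S$ be an $\mathbb F_2$-linear function of the labels of a block. By consuming asymptotically $H(S)$ perfect pairs per copy, Alice and Bob can learn $S$ for all the copies, with vanishing error probability and without changing any label. If they already know some finite-valued side information about each copy, they sort the copies by its value, and the cost becomes the conditional entropy.
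\end{itemize}
It suffices to count the net yield of perfect pairs. Indeed, for small $\delta$ an initial stock can be made by hashing. The stock is replenished from the output in successive runs, so its cost per run vanishes.

Breeding pays one perfect pair for each bit that it learns. A measurement pays one pair for at most one bit, and it also removes the need to learn that pair's phase label. We therefore try to measure almost every flipped pair, and to do so only when its conditional probability of being flipped is $\frac12$.

\paragraph{The protocol.}
Fix positive integers $k$ and $m$. Let $g_1,\dots,g_k$ be the unit vectors of $\mathbb F_2^k$. For $v\in\mathbb F_2^k$, let $g(v)=g_l$ if the first nonzero coordinate of $v$ is the $l$th, and let $g(0)=0$. For uniform $v$, the value $g_l$ has probability $2^{-l}$.

Split a fraction $m/(m+1)$ of the pairs into \emph{short blocks}, whose positions are indexed by $\mathbb F_2^k$. Split the remaining pairs into \emph{long blocks}, indexed by $(\mathbb F_2^k)^m$.
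\begin{enumerate}
\item By breeding, learn the parity of the number of bit flips in every block. From the odd blocks form as many \emph{teams} as possible. A team consists of $m$ short blocks, numbered $1,\dots,m$, and one long block, numbered $0$.
\item By breeding, learn for every team the vector $S=(S_1,\dots,S_m)$, where
\[
 S_i=\sum_{v\in\mathbb F_2^k}e^{(i)}_v\,v+\sum_{(v_1,\dots,v_m)}e^{(0)}_{(v_1,\dots,v_m)}\,g(v_i)\;\in\mathbb F_2^k
\]
and $e^{(i)}$ lists the bit-flip labels of block $i$.
\item In short block $i$ of every team, measure the pairs at positions $S_i+g_1,\dots,S_i+g_k$ in this order. Stop as soon as a bit flip is found.
\item By breeding, learn the labels of all unmeasured pairs, and correct them.
\end{enumerate}

\paragraph{The yield.}
We let $n\to\infty$ first. The $o(\cdot)$ terms below refer to $\delta\downarrow0$ with $k$ and $m$ fixed. A block of $B$ pairs is odd with probability $\frac12(1-(1-2\delta)^B)=B\delta(1+o(1))$. The number of teams per channel use therefore converges to a limit
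\[
 \gamma=\frac{\delta}{m+1}\bigl(1+o(1)\bigr).
\]
Given the parities, the teams are independent and identically distributed. For one team, let $O$ be the list of outcomes in Step~3. Let $n_{\mathrm{meas}}$ be the number of pairs measured, and let $n_{\mathrm{found}}$ be the number of those that have $e=1$.

By the chain rule, the entropy $h(\delta)+\delta$ per channel use is the sum of five terms. Three of them are the breeding costs of Steps 1, 2 and 4. The fourth is $\gamma H(O|S)$. The fifth is the conditional entropy of the phase labels of the measured pairs, given everything else, and it equals $\gamma\,\mathbb E[n_{\mathrm{found}}]$. The number of surviving pairs per channel use is $1-\gamma\,\mathbb E[n_{\mathrm{meas}}]$. The net yield is thus
\begin{equation}\label{eq:yield}
 1-h(\delta)-\delta+\gamma\Delta,\qquad \Delta=H(O|S)+\mathbb E[n_{\mathrm{found}}]-\mathbb E[n_{\mathrm{meas}}].
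\end{equation}

The quantity $\Delta$ is a continuous function of the law of the team's bit-flip labels. As $\delta\downarrow0$, this law converges to the one in which each block has exactly one flip, at independent uniform positions. We evaluate $\Delta$ for the limiting law.

Let $V_i$ be the position of the flip in short block $i$, and let $(V_1',\dots,V_m')$ be its position in the long block. Then $S_i=V_i+g(V_i')$. The $V_i$ are independent and uniform, so $S$ is independent of $(V_1',\dots,V_m')$. Given $S$, the positions $V_i=S_i+g(V_i')$ are therefore independent, with
\[
 \Pr\bigl[V_i=S_i+g_l\,\big|\,S\bigr]=2^{-l},\qquad l=1,\dots,k.
\]
Given $S$ and all earlier outcomes, every measurement in Step~3 finds a flip with probability exactly $\frac12$. Hence $H(O|S)=\mathbb E[n_{\mathrm{meas}}]$, and $\Delta=\mathbb E[n_{\mathrm{found}}]=m(1-2^{-k})$.

Substituting in \eqref{eq:yield} gives
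\[
 \limsup_{\delta\downarrow0}\frac{1-h(\delta)-\QL(\N_{\delta,\delta,c})}{\delta}\le1-\frac{m}{m+1}\bigl(1-2^{-k}\bigr).
\]
The right-hand side tends to zero as $k,m\to\infty$, which proves Proposition~\ref{pro:locc}.

\section{The Upper Bound}\label{sec:upper}

We prove \eqref{eq:upper}. Running many replicas of a protocol, and discarding the coherence between Hamming weights at a polynomial cost, is a device from \cite{pirandolaLoss,pirandolaAD}. There it is combined with teleportation and the relative entropy of entanglement. Here we combine it with an operator inequality and H\"older's inequality. This gives the strong converse, and it allows both PPT assistance and coherent jumps.

It is enough to treat $c=1$. By \eqref{eq:rotation}, conjugating $\N_{a,b,1}$ by $G_{\pm\theta}$, with a shared random sign and with $\cos2\theta=c$, produces $\N_{a,b,c}$. Every protocol for $\N_{a,b,c}$ thus yields a protocol for $\N=\N_{a,b,1}$ with the same $n$, $K$ and $F$. The Kraus operators of $\N$ are $N_0$ and $N_1$.

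\subsection{The Comparison Channel}

Fix a strictly positive distribution $R$. Let $\M$ be the channel obtained by replacing $W(\cdot|x)$ with $R(\cdot)$ in \eqref{eq:kraus}, so that its Kraus operators are
\[
 M_z=\sum_x\sqrt{R(x\oplus z)}\;\ket{x\oplus z}\bra{x},\qquad z\in\{0,1\}.
\]
An equivalent pair of Kraus operators is
\[
 \frac{M_0\pm M_1}{\sqrt2}=\Bigl(\sqrt{R(0)}\ket0\pm\sqrt{R(1)}\ket1\Bigr)\frac{\bra0\pm\bra1}{\sqrt2}.
\]
These have rank one. Hence $\M$ is implemented by a measurement at Alice's side and a preparation at Bob's side.

Now consider $L$ parallel uses. For $\bz\in\{0,1\}^L$, write $N_\bz$ and $M_\bz$ for the corresponding tensor products. Let $\Pi_k$ project onto the span of the words of Hamming weight $k$. The joint type $\tau$ of a pair $(\bx,\by)$ of length $L$ determines, and is determined by, the three weights
\[
 (k,m,d)=\bigl(|\bx|,\,|\by|,\,|\bx\oplus\by|\bigr).
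\]
The likelihood ratio $W^L(\by|\bx)/R^L(\by)$ depends only on $\tau$; call it $\lambda_\tau$. Comparing matrix entries, we find that for $|\bz|=d$
\begin{equation}\label{eq:proportional}
 \Pi_mN_\bz\Pi_k=\sqrt{\lambda_\tau}\;\Pi_mM_\bz\Pi_k .
\end{equation}
If no type has the weights $(k,m,d)$, then both $\Pi_mN_\bz\Pi_k$ and $\Pi_mM_\bz\Pi_k$ vanish.

For each type $\tau$, with weights $(k,m,d)$, define the completely positive map
\[
 \M_\tau(\sigma)=\sum_{\bz:\,|\bz|=d}(\Pi_mM_\bz\Pi_k)\,\sigma\,(\Pi_mM_\bz\Pi_k)^\dagger .
\]
These maps have three properties. In the first and third, $\sigma\ge0$ is an operator on the $L$ inputs together with any other systems.

First, the Cauchy--Schwarz inequality gives $(\sum_{i=1}^rB_i)\,\sigma\,(\sum_{i=1}^rB_i)^\dagger\le r\sum_{i=1}^rB_i\sigma B_i^\dagger$ for any operators $B_i$. Apply this to $N_\bz=\sum_{k,m}\Pi_mN_\bz\Pi_k$, use \eqref{eq:proportional}, and sum over $\bz$. The result is
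\begin{equation}\label{eq:domination}
 \N^{\otimes L}(\sigma)\le(L+1)^2\sum_\tau\lambda_\tau\,\M_\tau(\sigma).
\end{equation}

Second, $\sum_\tau\M_\tau$ is the channel that measures the Hamming weight, applies $\M^{\otimes L}$, and measures the weight again, discarding both outcomes. It is therefore an LOCC channel from Alice to Bob.

Third, the adjoint of $\M_\tau$ maps the identity to $\sum_{(\bx,\by)\in T_\tau}R^L(\by)\ket{\bx}\bra{\bx}$. Hence
\[
 \sum_\tau\lambda_\tau^\alpha\,\M_\tau^\dagger(I)=\sum_{\bx}\Bigl(\sum_{\by}W^L(\by|\bx)^\alpha R^L(\by)^{1-\alpha}\Bigr)\ket{\bx}\bra{\bx}\le2^{L(\alpha-1)C_\alpha(R)}\,I,
\]
and so
\begin{equation}\label{eq:moment}
 \sum_\tau\lambda_\tau^\alpha\tr\M_\tau(\sigma)\le2^{L(\alpha-1)C_\alpha(R)}\tr\sigma .
\end{equation}

\subsection{Adaptive Protocols}\label{sub:adaptive}

Take any PPT-assisted protocol with $n$ channel uses, final state $\omega$ and fidelity $F$. Run $L$ independent replicas side by side. The combined protocol alternates PPT operations with $n$ applications of $\N^{\otimes L}$, and it ends in the state $\omega^{\otimes L}$.

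For $\bt=(\tau_1,\dots,\tau_n)$, let $\sigma_\bt\ge0$ be the final operator obtained when the $i$th application of $\N^{\otimes L}$ is replaced by $\M_{\tau_i}$, for every $i$. Put
\[
 \lambda_\bt=\lambda_{\tau_1}\cdots\lambda_{\tau_n},\qquad
 f_\bt=\bra{\Phi_K}^{\otimes L}\,\sigma_\bt\,\ket{\Phi_K}^{\otimes L}.
\]
All the maps involved preserve the order of operators. Using \eqref{eq:domination} once in each round gives $\omega^{\otimes L}\le(L+1)^{2n}\sum_\bt\lambda_\bt\sigma_\bt$, and hence
\begin{equation}\label{eq:step1}
 F^L\le(L+1)^{2n}\sum_\bt\lambda_\bt f_\bt .
\end{equation}

By the second property, the comparison state $\sum_\bt\sigma_\bt$ is produced from a product state by PPT operations alone. Its partial transpose is therefore positive and has unit trace. The partial transpose of the projector onto $\Phi_K^{\otimes L}$ has operator norm $K^{-L}$. Thus, as in \cite{rains01},
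\begin{equation}\label{eq:step2}
 \sum_\bt f_\bt\le K^{-L}.
\end{equation}

The assisting operations preserve the trace. Using \eqref{eq:moment} once in each round, starting from the last, gives
\begin{equation}\label{eq:step3}
 \sum_\bt\lambda_\bt^\alpha f_\bt\le\sum_\bt\lambda_\bt^\alpha\tr\sigma_\bt\le2^{nL(\alpha-1)C_\alpha(R)} .
\end{equation}

H\"older's inequality, together with \eqref{eq:step1}--\eqref{eq:step3}, now yields
\[
 F^L\le(L+1)^{2n}\Bigl(\sum_\bt\lambda_\bt^\alpha f_\bt\Bigr)^{\frac1\alpha}\Bigl(\sum_\bt f_\bt\Bigr)^{\frac{\alpha-1}{\alpha}}
 \le(L+1)^{2n}\;2^{-L\frac{\alpha-1}{\alpha}\left(\log K-nC_\alpha(R)\right)} .
\]
Take $L$th roots and let $L\to\infty$ with the protocol fixed. The factor $(L+1)^{2n/L}$ tends to one, and we arrive at \eqref{eq:upper}. This completes the proof of Proposition~\ref{pro:main}.

\begin{thebibliography}{99}

\bibitem{rsw} M.~B. Ruskai, S.~Szarek, and E.~Werner, ``An analysis of completely-positive trace-preserving maps on $\mathcal M_2$,'' \emph{Linear Algebra Appl.}, vol.~347, p.~159, 2002.

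\bibitem{wolf} M.~M. Wolf and D.~P\'erez-Garc\'ia, ``Quantum capacities of channels with small environment,'' \emph{Phys. Rev. A}, vol.~75, 012303, 2007.

\bibitem{rains99} E.~M. Rains, ``Rigorous treatment of distillable entanglement,'' \emph{Phys. Rev. A}, vol.~60, p.~173, 1999.

\bibitem{rains01} E.~M. Rains, ``A semidefinite program for distillable entanglement,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, p.~2921, 2001.

\bibitem{rci} R.~Garc\'ia-Patr\'on, S.~Pirandola, S.~Lloyd, and J.~H. Shapiro, ``Reverse coherent information,'' \emph{Phys. Rev. Lett.}, vol.~102, 210501, 2009.

\bibitem{abdelhadi} D.~Abdelhadi, T.~Jochym-O'Connor, V.~Siddhu, and J.~Smolin, ``Adaptive channel reshaping for improved entanglement distillation,'' arXiv:2410.22295, 2024.

\bibitem{bertawilde} M.~Berta and M.~M. Wilde, ``Amortization does not enhance the max-Rains information of a quantum channel,'' \emph{New J. Phys.}, vol.~20, 053044, 2018.

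\bibitem{fangfawzi} K.~Fang and H.~Fawzi, ``Geometric R\'enyi divergence and its applications in quantum channel capacities,'' \emph{Commun. Math. Phys.}, vol.~384, p.~1615, 2021.

\bibitem{fst} O.~Fawzi, A.~Shayeghi, and H.~Ta, ``A hierarchy of efficient bounds on quantum capacities exploiting symmetry,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, p.~7346, 2022.

\bibitem{pirandolaAD} S.~Pirandola, ``Improved two-way capacity upper bounds for amplitude-damping channels,'' arXiv:2611.29650, 2026.

\bibitem{pirandolaPC} S.~Pirandola, ``Two-way quantum capacity bounds for phase-covariant qubit channels and quantum memories,'' arXiv:2612.01368, 2026.

\bibitem{bpGauss} M.~Barber and S.~Pirandola, ``PPT-assisted capacities of bosonic Gaussian channels,'' arXiv:2610.26783, 2026.

\bibitem{bpBell} M.~Barber and S.~Pirandola, ``When does a noisy Bell pair attain the Rains bound?'' arXiv:2611.33317, 2026.

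\bibitem{vv} K.~G.~H. Vollbrecht and F.~Verstraete, ``Interpolation of recurrence and hashing entanglement distillation protocols,'' \emph{Phys. Rev. A}, vol.~71, 062325, 2005.

\bibitem{hostens} E.~Hostens, J.~Dehaene, and B.~De~Moor, ``Asymptotic adaptive bipartite entanglement distillation protocol,'' \emph{Phys. Rev. A}, vol.~73, 062337, 2006.

\bibitem{ck} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\bibitem{arimoto} S.~Arimoto, ``On the converse to the coding theorem for discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, p.~357, 1973.

\bibitem{wtb} M.~M. Wilde, M.~Tomamichel, and M.~Berta, ``Converse bounds for private communication over quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, p.~1792, 2017.

\bibitem{bdsw} C.~H. Bennett, D.~P. DiVincenzo, J.~A. Smolin, and W.~K. Wootters, ``Mixed-state entanglement and quantum error correction,'' \emph{Phys. Rev. A}, vol.~54, p.~3824, 1996.

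\bibitem{bbpssw} C.~H. Bennett, G.~Brassard, S.~Popescu, B.~Schumacher, J.~A. Smolin, and W.~K. Wootters, ``Purification of noisy entanglement and faithful teleportation via noisy channels,'' \emph{Phys. Rev. Lett.}, vol.~76, p.~722, 1996.

\bibitem{pirandolaLoss} S.~Pirandola, ``Energy-constrained two-way capacities of pure-loss and quantum-limited amplifier channels,'' arXiv:2610.06832, 2026.

\end{thebibliography}
\end{document}
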